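\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\paren}[1]{\left(#1\right)}
\newcommand{\dx}{\,\mathrm dx}

\title[Perfect Matchings in Bipartite Hypergraphs without Entropy]{Counting Perfect Matchings in Bipartite Hypergraphs without Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that each edge of a uniform hypergraph meets a vertex set $A$ exactly once. Dai, Divoux, and Kelly used entropy to bound the number of matchings that cover $A$ when the codegrees are small. We give a short elementary proof of their theorem. It consists of the Cauchy--Schwarz inequality and one induction on the number of edges, in the spirit of Kleitman and Winston, and it uses no probability. The proof also gives a stronger bound, which does not involve the maximum degree and is asymptotically tight for every ratio between the sizes of the two parts. We recover the applications to Latin transversals and to edge-colorings.
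\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \textit{Latin square of order $n$} is an $n\times n$ array whose rows and columns are all permutations of the same $n$ symbols, and a \textit{transversal} is a set of cells that uses every row, column, and symbol once. Taranenko \cite{T15} proved that such a square has at most $((1+o(1))n/e^2)^n$ transversals. Glebov and Luria \cite{GL16} showed that this is tight, and asked whether every square of odd order has roughly that many. Dai, Divoux, and Kelly \cite{DDK26} showed that the answer is no.

\begin{thm}[\cite{DDK26}]\label{thm:transversals}
If $n$ is a sufficiently large multiple of $3$, then some Latin square of order $n$ has at most $(n/e^{2.117})^n$ transversals.
\end{thm}

Luria \cite{L26} has since replaced $2.117$ by $2+\log(3/2)-o(1)$, using a different square. Both results rest on upper bounds for the number of perfect matchings in a hypergraph, and these bounds are our subject.

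A hypergraph $\mc H$ is \textit{bipartite with bipartition $(A,B)$} if $A$ and $B$ partition its vertices and each edge meets $A$ exactly once. An \textit{$A$-perfect matching} is a set of pairwise disjoint edges covering $A$, and we write $\mu(\mc H)$ for the number of these. The \textit{degree} $\deg(v)$ counts the edges through $v$, the \textit{codegree} $\deg(u,v)$ counts the edges through two distinct vertices $u$ and $v$, and $\Delta_2(\mc H)$ is the largest codegree. Our bipartite hypergraphs are \textit{$(k+1)$-uniform} for a fixed $k\ge1$, so each edge has $k$ vertices in $B$. In the theorems we assume that $A\neq\emptyset$ and that $|B|\ge k|A|$, without which $\mu(\mc H)=0$. Logarithms are natural. The main theorem of \cite{DDK26} is the following.

\begin{thm}[\cite{DDK26}]\label{thm:main}
Let $\mc H$ be a $(k+1)$-uniform bipartite hypergraph whose bipartition $(A,B)$ has $|B|=\rho|A|$. Suppose that the degrees in $A$ average at most $q$, that the degrees in $B$ are at most $D$, and that $\Delta_2(\mc H)=o(q)$. Then
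\[
    \mu(\mc H)\le\exp\paren{|A|\int_0^1\log\paren{(\rho-k)D+q(o(1)+x^k)}\dx}.
\]
\end{thm}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. It belongs to a line of entropy arguments that begins with Radhakrishnan's proof \cite{R97} of Br\'egman's theorem and continues through the work of Linial and Luria \cite{LL13} and of Luria \cite[Theorem 3.1]{L17}. The recent related bounds of Bennett and Frieze \cite[Lemma 6]{BF26} and of Lee \cite{Lee26} follow the same line. One samples a random matching, exposes it in a random order, and applies the chain rule. One then conditions on the time at which a vertex is exposed, uses Jensen's inequality twice, and separately counts the edges that meet the sampled matching atypically.

In this paper we prove Theorem~\ref{thm:main} without any of these steps. We pick an edge that meets many others, split the matchings according to whether they use it, and apply induction. This branching rule is due to Kleitman and Winston \cite{KW82}. Our contribution is the observation that, with a suitable induction hypothesis, it gives the sharp exponential constant for matchings. The parameter $D$ plays no part in the argument, so what comes out is a stronger statement.

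\begin{thm}\label{thm:sharp}
Let $\mc H$ be a $(k+1)$-uniform bipartite hypergraph whose bipartition $(A,B)$ has $|B|=\rho|A|$. Suppose that the degrees in $A$ have average $d\le q$ and that $\Delta_2(\mc H)=o(q)$. Then
\[
    \mu(\mc H)\le\exp\paren{|A|\int_0^1\log\paren{d\,(1-kx/\rho)^k+o(1)\,q}\dx}.
\]
\end{thm}

Theorem~\ref{thm:main} follows by comparing the integrands. In both theorems our $o(1)$ depends only on $k$ and $\Delta_2(\mc H)/q$, so the bounds are uniform in $|A|$, $\rho$, and $D$. Complete bipartite hypergraphs show that Theorem~\ref{thm:sharp} is asymptotically tight for every $\rho$. For graphs, that is, for $k=1$, Ilinca and Kahn \cite{IK13} obtained bounds of this kind by entropy. The entropy proof keeps one advantage, which is not part of the statement of Theorem~\ref{thm:main}: its $o(1)$ is $O(\Delta_2(\mc H)/q)$, whereas ours is the cube root of this quantity, up to a logarithmic factor.

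The second application in \cite{DDK26} counts \textit{proper $q$-edge-colorings}, which assign one of $q$ colors to each edge so that intersecting edges receive different colors. Theorem~\ref{thm:sharp} gives the following version.

\begin{thm}\label{thm:colorings}
Let $k\ge2$, and let $\mc G$ be a $k$-uniform hypergraph with $n$ vertices and average degree $D>0$. If $q\ge D$ and $\Delta_2(\mc G)=o(q)$, then $\mc G$ has at most
\[
    \paren{(1+o(1))\frac{q}{e^k}\paren{\frac{q}{q-D}}^{k(q-D)/D}}^{Dn/k}
\]
proper $q$-edge-colorings, where the factor involving $q-D$ is read as $1$ if $q=D$.
\end{thm}

For $q=(1+o(1))D$ this becomes $((1+o(1))q/e^k)^{Dn/k}$, the bound proved in \cite{DDK26} for regular $\mc G$. For $q<D$ there is no proper coloring.

Section~\ref{sec:KW} sets up the branching rule. In Section~\ref{sec:proofmain} we carry out the induction and prove Theorems~\ref{thm:sharp} and~\ref{thm:main}. In Section~\ref{sec:app} we check tightness and deduce Theorems~\ref{thm:transversals} and~\ref{thm:colorings}.

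\section{The Kleitman--Winston Method}\label{sec:KW}

Kleitman and Winston \cite{KW82} count the independent sets of a graph by repeatedly asking whether a vertex of largest degree belongs to the set. If it does, then all of its many neighbors can be discarded. Samotij \cite{S15} surveys the method, and Buci\'c, Fox, and Pham \cite{BFP24} give a short inductive proof of its standard counting lemma. We apply the idea to the graph in which two edges of $\mc H$ are adjacent when they intersect. No result from these papers is needed.

For an edge $f$ of $\mc H$, let $\mc H-f$ be obtained by deleting $f$ and keeping all vertices. Let $\mc H/f$ be obtained by deleting the $k+1$ vertices of $f$ and every edge that meets them. Both inherit a bipartition, and neither has a larger maximum codegree than $\mc H$. A matching either avoids $f$ or uses it, so
\begin{equation}\label{eq:branch}
    \mu(\mc H)=\mu(\mc H-f)+\mu(\mc H/f),
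\end{equation}
where $\mu=1$ if no vertex of $A$ is left. The usual convexity argument supplies a good edge on which to branch.

\begin{lemma}\label{lem:edge}
Let $\mc H$ be a $(k+1)$-uniform bipartite hypergraph with bipartition $(A,B)$ and $m\ge1$ edges. Then some edge $f$ satisfies
\[
    |E(\mc H/f)|\le\paren{1-\frac1{|A|}-\frac{k^2}{|B|}}m+\binom{k+1}2\Delta_2(\mc H).
\]
\end{lemma}

\begin{proof}
By the first two terms of inclusion--exclusion, any edge $f$ meets at least $\sum_{v\in f}\deg(v)-\binom{k+1}2\Delta_2(\mc H)$ edges, itself included. The degrees sum to $m$ on $A$ and to $km$ on $B$. Hence, by the Cauchy--Schwarz inequality, the average of $\sum_{v\in f}\deg(v)$ over all edges $f$ is
\[
    \frac1m\sum_{v\in A}\deg(v)^2+\frac1m\sum_{v\in B}\deg(v)^2\ge\frac{m}{|A|}+\frac{k^2m}{|B|}.
\]
Any $f$ that attains at least the average will do.
\end{proof}

\section{Proof of the main theorem}\label{sec:proofmain}

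We first iterate \eqref{eq:branch}. The next lemma charges a weight $w_i$ for the edge chosen after $i$ others, and it allows the weights to shrink at the rate given by Lemma~\ref{lem:edge}.

\begin{lemma}\label{lem:induction}
Let $\mc H$ be a $(k+1)$-uniform bipartite hypergraph with $m$ edges, $|A|=n\ge0$, and $|B|=b\ge kn$, and let $C\ge1+\binom{k+1}2\Delta_2(\mc H)$. If $w_0,\dots,w_n\ge L>0$ satisfy
\begin{equation}\label{eq:ratio}
    \frac{w_{i+1}}{w_i}\ge1-\frac1{n-i}-\frac{k^2}{b-ki}\qquad\text{for }0\le i<n,
\end{equation}
then
\[
    \mu(\mc H)\le w_0w_1\cdots w_{n-1}\exp\paren{\frac m{w_0}+\frac{Cn}{L}}.
\]
\end{lemma}

\begin{proof}
Call the right side $R$, and use induction on $m$. If $m=0$, then either $\mu(\mc H)=0$, or $n=0$ and $\mu(\mc H)=R=1$. If $m\ge1$, take $f$ from Lemma~\ref{lem:edge}. By \eqref{eq:ratio} with $i=0$,
\[
    \frac{|E(\mc H/f)|}{w_1}\le\frac m{w_0}+\frac{C-1}{L}\le\frac{m-1}{w_0}+\frac CL.
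\]
Apply the induction hypothesis to $\mc H-f$ with the weights $w_0,\dots,w_n$, and to $\mc H/f$, whose parts have sizes $n-1$ and $b-k$, with the weights $w_1,\dots,w_n$. Then \eqref{eq:branch} and the inequality $1+t\le e^t$ give
\[
    \mu(\mc H)\le Re^{-1/w_0}+\frac{R}{w_0}e^{-1/w_0}\le R.\qedhere
\]
\end{proof}

It remains to choose the weights. Condition \eqref{eq:ratio} holds when $w_i$ is proportional to $(n-i)(b-ki)^k$, and we pad both factors slightly to keep the weights away from zero.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $n=|A|$, $b=|B|$, and $\theta=k/\rho=kn/b\le1$. We may assume that $\mc H$ has an edge, so $d>0$ and $\Delta_2(\mc H)\ge1$. Put $C=2k^2\Delta_2(\mc H)\ge1+\binom{k+1}2\Delta_2(\mc H)$ and $\eps=(C/q)^{1/3}=o(1)$. For $x\in[0,1]$ define
\[
    g(x)=d(1-\theta x)^k+\eps q\qquad\text{and}\qquad w(x)=(1-x+\eps)\,g(x),
\]
and let $w_i=w(i/n)$. A fraction in $[0,1]$ does not decrease when the same positive number is added to its numerator and denominator. So for $0\le i<n$,
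\[
    \frac{w_{i+1}}{w_i}\ge\paren{1-\frac1{n-i}}\paren{1-\frac k{b-ki}}^k\ge1-\frac1{n-i}-\frac{k^2}{b-ki}.
\]
Thus Lemma~\ref{lem:induction} applies with $L=\eps^2q$. Since $m=dn\le w_0n$ and $C/L=\eps$, it yields
\begin{equation}\label{eq:sum}
    \frac1n\log\mu(\mc H)\le1+\eps+\frac1n\sum_{i=0}^{n-1}\log w(i/n).
\end{equation}

We pass to an integral by the standard tensor power trick. Replacing $\mc H$ by $t$ disjoint copies of itself multiplies $n$ by $t$, and leaves $\eps$, $w$, and the left side of \eqref{eq:sum} unchanged. Letting $t\to\infty$, we obtain
\[
    \frac1n\log\mu(\mc H)\le1+\eps+\int_0^1\log w(x)\dx=\int_0^1\log\paren{e^\eta g(x)}\dx,
\]
where $\eta=1+\eps+\int_0^1\log(x+\eps)\dx$. As $\int_0^1\log x\dx=-1$, we have $0<\eta=o(1)$. Finally, $g(x)\le(1+\eps)q$, so $e^\eta g(x)\le d(1-\theta x)^k+\delta q$ with $\delta=\eps+(e^\eta-1)(1+\eps)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
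Let $d\le q$ be the average degree in $A$, and let $\theta=k/\rho$. Summing the degrees in $B$ gives $kd\le\rho D$, and hence $d(1-\theta)\le(\rho-k)D$. Since $1-\theta x=(1-\theta)+\theta(1-x)$, the convexity of $y\mapsto y^k$ on $[0,1]$ gives
\[
    d(1-\theta x)^k\le d(1-\theta)+d\theta(1-x)^k\le(\rho-k)D+q(1-x)^k.
\]
Insert this in Theorem~\ref{thm:sharp} and replace $x$ by $1-x$.
\end{proof}

\section{Applications}\label{sec:app}

For both applications it is convenient to evaluate the integral in Theorem~\ref{thm:sharp} first.

\begin{cor}\label{cor:closed}
Under the hypotheses of Theorem~\ref{thm:sharp},
\[
    \mu(\mc H)\le\paren{(1+o(1))\frac q{e^k}\paren{\frac{\rho}{\rho-k}}^{\rho-k}}^{|A|},
\]
where the factor involving $\rho$ is read as $1$ if $\rho=k$.
\end{cor}

\begin{proof}
Let $\theta$ and $\delta$ be as in the proof of Theorem~\ref{thm:sharp}. For $0\le x<1$ we have $1-\theta x\ge1-x$, so
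\[
    d(1-\theta x)^k+\delta q\le q(1-\theta x)^k\paren{1+\delta(1-x)^{-k}}.
\]
By dominated convergence, $\int_0^1\log(1+\delta(1-x)^{-k})\dx\to0$ as $\delta\to0$. The result now follows from
\[
    k\int_0^1\log(1-\theta x)\dx=-k+(\rho-k)\log\frac{\rho}{\rho-k}.\qedhere
\]
\end{proof}

To see that this is tight, fix a rational $\rho\ge k$, let $|A|=n\to\infty$ and $|B|=b=\rho n$, and take as edges all sets with one vertex in $A$ and $k$ in $B$. Then $d=q=\binom bk$, the codegrees are $O(q/n)$, and
\[
    \mu(\mc H)=\frac{b!}{(k!)^n\,(b-kn)!}=\paren{(1+o(1))\frac q{e^k}\paren{\frac{\rho}{\rho-k}}^{\rho-k}}^{n}
\]
by Stirling's formula.

The two reductions below are those of Dai, Divoux, and Kelly \cite{DDK26}, and we include them for completeness.

\subsection{Latin squares with few transversals}

We use the following theorem of Egan and Wanless \cite{EW12}: for every odd $r\ge3$, some Latin square of order $3r$ has an $(r-1)\times r$ subrectangle none of whose cells lies in a transversal.

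\begin{proof}[Proof of Theorem~\ref{thm:transversals}]
For even $n$, the addition table of $\mathbb Z_n$ has no transversal, because summing over one would give $n/2+n/2\equiv n/2\pmod n$. For odd $n=3r$, take the square of Egan and Wanless. Let $A$ be its set of rows, and let $B$ be the disjoint union of its columns and its symbols. Each cell outside the subrectangle gives an edge of $\mc H$ consisting of its row, column, and symbol. The transversals are then exactly the $A$-perfect matchings. Here $k=\rho=2$ and $\Delta_2(\mc H)=1$, and the average degree in $A$ is
\[
    q=\frac{n^2-r(r-1)}{n}=\frac{8n}9+\frac13.
\]
By Corollary~\ref{cor:closed}, there are at most $\paren{(1+o(1))\,8n/(9e^2)}^n$ transversals. This suffices, since $2+\log(9/8)>2.117$.
\end{proof}

\subsection{Edge colorings of hypergraphs}

\begin{proof}[Proof of Theorem~\ref{thm:colorings}]
Let $A=E(\mc G)$ and $B=V(\mc G)\times\{1,\dots,q\}$. For every $f\in E(\mc G)$ and every color $c$, give $\mc H$ the edge $\{f\}\cup\{(v,c):v\in f\}$. Choosing this edge amounts to giving $f$ the color $c$, so $\mu(\mc H)$ is the number of proper $q$-edge-colorings of $\mc G$. All degrees in $A$ equal $q$, and $\Delta_2(\mc H)\le\Delta_2(\mc G)=o(q)$. Corollary~\ref{cor:closed}, with $|A|=Dn/k$ and $\rho=kq/D$, gives the stated bound.
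\end{proof}

\end{document}
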